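\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\def\R{\mathbb R}
\def\ve{\varepsilon}
\def\vf{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Small eigenvalues and Poincar\'e series]
{Small eigenvalues over geometrically finite manifolds via Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimate of Ballmann and Polymerakis
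for the number of small eigenvalues of a geometrically finite manifold.
It applies to Schr\"odinger operators on arbitrary Riemannian vector bundles,
with an explicit dependence on the potential.
An example shows that some such dependence is necessary.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A complete Riemannian manifold may have eigenvalues
below the spectrum of its universal covering space.
In negative curvature, the number of these small eigenvalues is controlled by volume.
The purpose of this article is to derive this fact from one integral inequality
and one pointwise inequality, both with short proofs.

Let $M=\Gamma\backslash H$ be a complete and connected Riemannian manifold
of dimension $m\ge2$, with universal covering space $H$
and with sectional curvature $-1\le K\le-a^2<0$.
Write $U_r(C)$ for the open $r$-neighborhood of the convex core $C$ of $M$.
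We assume that $M$ is geometrically finite,
so that $U_1(C)$ has finite volume \cite[Section 5]{Bo95}.
Let $\lambda_0$ be the bottom of the spectrum of the Laplacian on functions on $H$.
Cheng's comparison theorem \cite{Ch75} gives
\begin{align}\label{cheng}
	\lambda_0\le(m-1)^2/4.
\end{align}
Let $N(\lambda)$ be the rank of the spectral projection of the Laplacian of $M$
for the interval $(-\infty,\lambda]$,
and let $\lambda_{\ess}$ stand for the bottom of the essential spectrum.
Our first aim is a new proof of the following result
of Ballmann and Polymerakis \cite[Theorem A]{BP21}.

\begin{theo}\label{main}
Given $\ve>0$, there is a constant $C(m,a,\ve)$ such that
\begin{align*}
	N(\lambda_0-\ve)\le C(m,a,\ve)\vol(U_1(C)).
\end{align*}
Consequently, $\lambda_{\ess}(M)\ge\lambda_0$.
\end{theo}

For manifolds of finite volume and eigenvalues up to $(m-1)^2a^2/4$,
a linear bound goes back to Buser, Colbois, and Dodziuk \cite{BCD93}.
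In infinite volume, Hamenst\"adt \cite{Ha04} proved a bound
which is exponential in $\vol(U_1(C))$.
For locally symmetric $M$, J.~Li \cite{Li20} proved that small eigenvalues
do not accumulate at $\lambda_0$.
The recent preprint \cite{BP26}, which we know only in excerpts,
bounds the number of small eigenvalues of the Laplacian in finite volume,
assuming visibility instead of a negative upper curvature bound.
For Theorem \ref{main} in its full generality,
the proof in \cite{BP21} is the only earlier one known to us.

Now let $E$ be any Riemannian vector bundle over $M$ with a metric connection $\nabla$.
Consider $A=\nabla^*\nabla+V$,
where $V$ is a smooth field of symmetric endomorphisms of $E$.
We write $\inf V$ and $\sup V$ for the infimum and supremum of the eigenvalues of $V$ over $M$,
and assume that $\inf V>-\infty$.
Then $A$ and its lift $A_H$ to $H$ are essentially self-adjoint
on smooth sections with compact support \cite{BMS02}.
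From now on, $\lambda_0$ is the bottom of the spectrum of $A_H$,
so that $\lambda_0\ge\inf V$.
Define $N_A(\lambda)$ in the same way as $N(\lambda)$.

\begin{theo}\label{maina}
Given $\ve>0$, there is a constant $C(m,a,\ve)$ such that
\begin{align*}
	N_A(\lambda_0-\ve)
	\le C(m,a,\ve)\,(1+\lambda_0-\inf V)^{m/2}\rk(E)\vol(U_1(C)).
\end{align*}
Consequently, $\lambda_{\ess}(A)\ge\lambda_0$.
\end{theo}

By \eqref{cheng}, Theorem \ref{maina} contains Theorem \ref{main}.
Our constant is of order $\ve^{-1-(m-1)/(2a)}$ as $\ve\to0$,
whereas the one in \cite{BP21} is exponential in $\ve^{-1/2}$.

Theorem \ref{maina} differs from \cite[Theorem B]{BP21} in two respects.
First, it is assumed there that the lift of $E$ to $H$ is associated
to an orthogonal representation $\theta$ of a covering group of $\SO(m)$,
with the connection induced by the Levi-Civita connection.
We need no such hypothesis.
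Second, the constant there is written as $C(m,a,|\theta_*|,\ve)$, without reference to $V$.
\emph{Read as a bound which is uniform in $V$, that statement is false},
even on the trivial line bundle over a fixed hyperbolic three-manifold;
see Proposition \ref{example}.
The argument in \cite{BP21} does depend on $\lambda_0-\inf V$:
after the normalization $V\ge0$,
the radius in \cite[Assumption 3.1]{BP21} is chosen in terms of $\lambda_0$,
and the upper bound for $\lambda_0$ in \cite[Proposition 1.10]{BP21} is for $V=0$.
With this necessary dependence restored,
\cite[Theorem B]{BP21} is a special case of Theorem \ref{maina}.

\subsection{Associated bundles and differential forms}
For associated bundles, Proposition \ref{upper} bounds $\lambda_0-\sup V$
in terms of $m$, $a$, and $|\theta_*|$.
Hence Theorem \ref{maina} gives
\begin{align}\label{assoc}
	N_A(\lambda_0-\ve)\le C(m,a,|\theta_*|,\ve)\rk(E)\vol(U_1(C))
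\end{align}
whenever $\sup V-\inf V$ is bounded in terms of the same three quantities.
This covers connection Laplacians and, by the Weitzenb\"ock formulas,
Hodge Laplacians and squares of spin Dirac operators, also with flat Riemannian twists.
For instance, if the spectrum of the Hodge Laplacian on $k$-forms on $H$
lies in $[\ve,\infty)$,
then the space of square-integrable harmonic $k$-forms on $M$
has dimension at most $C(m,a,\ve)\vol(U_1(C))$.

\subsection{Some remarks on the proof}
The terms of a Poincar\'e series form a partition of unity on $H$.
We compose it with the projection onto an invariant convex set
and use it to move sections from the quotient to $H$ (Lemma \ref{poincare}).
This one lemma handles funnels, cusps, and tubes.
It implies that a section with spectral support below $\lambda_0-\ve$
has a definite share of its mass in the thick part of a fixed neighborhood of $C$.
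There, the mean value inequality for subharmonic functions bounds $\sum|u_i|^2$
for any orthonormal family of such sections, and integration gives the theorem.

The geometric inputs are the Margulis lemma and the comparison theorems
of Rauch, Bishop--Gromov, and Cheng, all of which also enter \cite{BP21}.
We dispense with the theorem on amenable coverings from \cite{Po20},
with the multiplicity estimates for coverings by small balls,
with the intermediate Dirichlet and Neumann problems, and with harmonic coordinates.

Several of the ideas are borrowed.
Localizing with cutoff functions pulled back by the projection onto $C$
is taken from \cite{BP21e,BP21}; see also \cite{Li20}.
Normalized exponentials of distance functions, and the bound for their energy,
are familiar from the work of Besson, Courtois, and Gallot \cite{BCG91}.
Bounding dimensions by pointwise estimates is a device of P.~Li \cite{Li80}.
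For congruence covers of hyperbolic manifolds,
Oh \cite{Oh13} counts eigenvalues by combining a kernel estimate
with the concentration of mass given by the collar lemma of Gamburd and Magee.
Extending sums of eigenfunctions harmonically to $M\times\R$ is also well known;
see \cite{JL99,OP10}.
What we add is Lemma \ref{poincare},
its use with deep horoballs in place of amenability,
and the resulting short route to the theorems.

Adding a constant to $V$ does not affect Theorem \ref{maina},
and we arrange that $\inf V=0$ in Sections \ref{secpre}--\ref{seccou}.
Section \ref{secpot} is not used in the proofs of Theorems \ref{main} and \ref{maina}.

\section{Preparations}
\label{secpre}

We keep the notation $E$, $\nabla$, and $V$ for the lifts to covering spaces of $M$,
and identify functions on quotients of $H$ with invariant functions on $H$.
Formulas involving derivatives of Lipschitz functions hold almost everywhere.

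\subsection{Localization}
For a section $u$ of $E$ over $M$ or a covering space, set
\begin{align*}
	e(u)=|\nabla u|^2+\la Vu,u\ra-\lambda_0|u|^2
	\quad\text{and}\quad
	q(u)=\int e(u).
\end{align*}
By the definition of $\lambda_0$, we have $q\ge0$ on the space $\Lip_c(H,E)$
of Lipschitz sections with compact support.
If the $\vf_i$ are locally Lipschitz functions with $\sum\vf_i^2=1$ and $\sum\vf_id\vf_i=0$,
then expanding the squares gives the IMS localization formula
\begin{align}\label{ims}
	\sum e(\vf_iu)=e(u)+\sum|d\vf_i|^2|u|^2.
\end{align}

\subsection{Projections onto convex sets}
Let $D\subseteq H$ be non-empty, closed, and convex.
The nearest point projection $\pi_D\colon H\to D$ is $1$-Lipschitz
and commutes with the isometries preserving $D$.
By Rauch comparison, the operator norm of its differential is at most
\begin{align*}
	w_D=1/\cosh(a\,d(\cdot,D));
\end{align*}
see for example \cite[Section 1.2]{BP21e}.
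Thus any $1$-Lipschitz function $f$ on $H$ satisfies
\begin{align}\label{contract}
	|d(f\circ\pi_D)|\le w_D.
\end{align}

\subsection{The thin part}
\label{subthin}
A subgroup of $\Gamma$ is \emph{elementary} if it is trivial,
or is generated by a hyperbolic isometry,
or preserves each horoball about some point at infinity.
If $\Gamma$ is not elementary,
then the closed convex hull $D\subseteq H$ of its limit set is non-empty,
and $C=\Gamma\backslash D$.
In that case the injectivity radius of $M$,
\begin{align*}
	\inj(x)=\tfrac12\min\{d(x,gx)\mid 1\ne g\in\Gamma\},
\end{align*}
is a $1$-Lipschitz function.
Since $\pi_D$ is equivariant and $1$-Lipschitz,
\begin{align}\label{injpi}
	\inj\circ\pi_D\le\inj.
\end{align}
We use the Margulis lemma in the following form:
there is a $\rho=\rho(m)\in(0,1]$ such that the stabilizer in $\Gamma$
of each component of $\{\inj<3\rho\}\subseteq H$ is elementary;
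see \cite[\S10]{BGS85} and \cite[Section 3]{Bo95}.

\subsection{Volume comparison}
Let $\beta(r)$ be the volume of a ball of radius $r$
in the $m$-dimensional hyperbolic space of curvature $-1$, and fix $o\in H$.
Small balls of equal radius about the points of $\Gamma o$ are disjoint,
so the number of $g\in\Gamma$ with $d(o,go)\le r$ is $O(\beta(r+1))=O(e^{(m-1)r})$.
Therefore
\begin{align}\label{converge}
	\sum_{g\in\Gamma}e^{-2m\,d(o,go)}<\infty.
\end{align}
Next, let $Z$ be a maximal $2$-separated subset of $C$.
The balls of radius $1$ about the points of $Z$ are disjoint subsets of $U_1(C)$,
and those of radius $R+2$ cover $U_R(C)$.
As in \cite[Lemma 3.5]{BP21}, the Bishop--Gromov inequality gives
\begin{align}\label{volume}
	\vol(U_R(C))\le\frac{\beta(R+2)}{\beta(1)}\vol(U_1(C)).
\end{align}

\subsection{Mean values}
Let $f\ge0$ be a smooth subharmonic function on $H\times\R$,
and let $\omega$ be the volume of the unit ball in $\R^{m+1}$.
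Then, for any ball $B_r(z)\subseteq H\times\R$, we have the classical inequality
\begin{align}\label{mean}
	\omega r^{m+1}f(z)\le\int_{B_r(z)}f.
\end{align}
Indeed, let $I(r)$ be the integral of $f$ over $\partial B_r(z)$.
This sphere has mean curvature (trace) at least $m/r$,
because $H\times\R$ is a Hadamard manifold,
and the outward flux of the gradient of $f$ through it is non-negative.
Hence $I'\ge mI/r$, so that $I(r)/r^m$ is at least its limit $(m+1)\omega f(z)$ at $r=0$.
Integration gives \eqref{mean}.

\section{On Poincar\'e series}
\label{secpoi}

\begin{lem}\label{poincare}
Let $G$ be a subgroup of $\Gamma$ which preserves
a non-empty closed convex set $D\subseteq H$.
Let $s>0$ satisfy $\sum_{g\in G}e^{-2s\,d(o,go)}<\infty$.
Then, for all $u\in\Lip_c(G\backslash H,E)$,
\begin{align*}
	q(u)\ge-s^2\int_{G\backslash H}w_D^2|u|^2.
\end{align*}
\end{lem}

\begin{proof}
For $g\in G$, define functions on $H$ by
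\begin{align*}
	h_g(x)=d(o,g\pi_D(x))
	\quad\text{and}\quad
	\vf_g=e^{-sh_g}\Big(\sum_{k\in G}e^{-2sh_k}\Big)^{-1/2}.
\end{align*}
Since the $h_k$ are $1$-Lipschitz,
the series and its termwise derivative converge locally uniformly.
We have $\vf_g=\vf_1\circ g$, $\sum\vf_g^2=1$, and
\begin{align*}
	d\vf_g=-s\vf_g(dh_g-\xi),
	\quad\text{where}\quad
	\xi=\sum\vf_k^2\,dh_k.
\end{align*}
Hence $\sum\vf_gd\vf_g=0$ and, by \eqref{contract},
\begin{align*}
	\sum|d\vf_g|^2=s^2\Big(\sum\vf_g^2|dh_g|^2-|\xi|^2\Big)\le s^2w_D^2.
\end{align*}

Let $\tilde u$ be the lift of $u$ to $H$, and set $v=\vf_1\tilde u$.
On $\supp\tilde u$, the functions $|v|$, $|\nabla v|$, and $|Vv|$
are bounded by a constant multiple of $\vf_1$,
and the integral of $\vf_1^2$ over this set is $\vol(\supp u)<\infty$.
So they are square-integrable.
Multiplying $v$ by $1$-Lipschitz cutoff functions which increase to $1$,
we conclude that $q(v)\ge0$.
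Now split the integral over $H$ into translates of a fundamental domain $F$ of $G$,
and apply \eqref{ims}:
\[
	0\le q(v)=\int_F\sum_{g\in G}e(\vf_g\tilde u)
	\le q(u)+s^2\int_{G\backslash H}w_D^2|u|^2.\qedhere
\]
\end{proof}

\begin{cor}\label{elementary}
If $G\subseteq\Gamma$ is elementary, then $q\ge0$ on $\Lip_c(G\backslash H,E)$.
\end{cor}

\begin{proof}
If $G$ is trivial or generated by a hyperbolic isometry,
then the series in Lemma \ref{poincare} converges for every $s>0$.
Take $D=H$ and let $s\to0$.
Otherwise take $s=m$, as \eqref{converge} allows, and let $D$ be an invariant horoball.
As $D$ shrinks to its center at infinity, $w_D$ decreases to $0$ pointwise.
\end{proof}

For the remaining groups, a single cutoff function separates the thin part from the rest.

\begin{thm}\label{hardy}
Suppose that $\Gamma$ is not elementary, and set $c_1=m^2+\rho^{-2}$.
Then every $u$ in the domain of the closure of $A$ satisfies
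\begin{align*}
	\la(A-\lambda_0)u,u\ra_2
	\ge-c_1\int_{\{\inj\ge\rho\}}\frac{|u|^2}{\cosh^2(a\,d(\cdot,C))}.
\end{align*}
\end{thm}

\begin{proof}
By essential self-adjointness, we may assume that $u\in C^\infty_c(M,E)$.
The left hand side is then $q(u)$.
Write $C=\Gamma\backslash D$ as in Section \ref{subthin},
and let $\alpha\colon M\to[0,\pi/2]$ be the function
\begin{align*}
	\rho^{-1}\inj\circ\pi_D-1,
	\quad\text{truncated below at $0$ and above at $\pi/2$}.
\end{align*}
Then $|d\alpha|\le w_D/\rho$ by \eqref{contract},
and $\alpha$ vanishes on the open set $\{\inj<\rho\}$ by \eqref{injpi}.

Since $1+\pi/2<3$, the section $u\cos\alpha$ has compact support
in the open subset $\{\inj\circ\pi_D<3\rho\}$ of $M$.
This subset is the disjoint union of the open sets $\Gamma_T\backslash\pi_D^{-1}(T)$,
where $T$ runs through the components of $\{\inj<3\rho\}\subseteq H$ modulo $\Gamma$
and $\Gamma_T$ is the stabilizer of $T$.
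Each of these is also an open subset of $\Gamma_T\backslash H$, and $\Gamma_T$ is elementary.
Hence $q(u\cos\alpha)\ge0$, by Corollary \ref{elementary}.

To $u\sin\alpha$ we apply Lemma \ref{poincare} with $G=\Gamma$ and $s=m$.
By \eqref{ims},
\begin{align*}
	q(u)
	&=q(u\cos\alpha)+q(u\sin\alpha)-\int_M|d\alpha|^2|u|^2\\
	&\ge-\int_M(m^2w_D^2\sin^2\alpha+|d\alpha|^2)|u|^2.
\end{align*}
The last integrand vanishes on $\{\inj<\rho\}$ and is at most $c_1w_D^2|u|^2$ elsewhere.
\end{proof}

\section{Counting small eigenvalues}
\label{seccou}

Let $W_\lambda\subseteq L^2(M,E)$ be the range
of the spectral projection of $A$ for $(-\infty,\lambda]$.
Since $V\ge0$, we have $0\le A\le\lambda_0$ on $W_{\lambda_0}$.

\begin{lem}\label{pointwise}
Sections in $W_{\lambda_0}$ are smooth.
If $u_1,\dots,u_n\in W_{\lambda_0}$ are orthonormal and $\inj(x)\ge\rho$, then
\begin{align*}
	\sum_i|u_i(x)|^2\le c_2(1+\lambda_0)^{m/2}\rk(E),
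	\quad\text{where}\quad c_2=8/(\omega\rho^m).
\end{align*}
\end{lem}

\begin{proof}
Given $u\in W_{\lambda_0}$, define a section $v$ over $M\times\R$ by
\begin{align*}
	v(\cdot,t)=\cosh(t\sqrt A)u.
\end{align*}
It is a weak solution of the elliptic equation $\partial_t^2v=Av$.
Hence $v$ is smooth, and so is $u=v(\cdot,0)$.
Moreover, $|v|^2$ is subharmonic on $M\times\R$, since
\begin{align*}
	\tfrac12\operatorname{div}\operatorname{grad}|v|^2
	=|\nabla v|^2+|\partial_tv|^2+\la Vv,v\ra\ge0.
\end{align*}
Let $r=\rho/\sqrt{1+\lambda_0}$.
For $|t|\le r$, we have $\|v(\cdot,t)\|_2\le\cosh(1)\|u\|_2\le2\|u\|_2$.
The ball of radius $r$ about $(x,0)$ lifts isometrically to $H\times\R$,
and \eqref{mean} gives
\begin{align*}
	\omega r^{m+1}|u(x)|^2\le\int_{-r}^r\|v(\cdot,t)\|_2^2\,dt\le8r\|u\|_2^2.
\end{align*}
Thus, for any unit vector $\eta\in E_x$,
the functional $u\mapsto\la u(x),\eta\ra$ on $W_{\lambda_0}$
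has squared norm at most $8/(\omega r^m)$.
By Bessel's inequality, $\sum_i\la u_i(x),\eta\ra^2$ has the same bound.
Now sum over an orthonormal basis of $E_x$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{maina}]
If $\Gamma$ is elementary, then $N_A(\lambda_0-\ve)=0$ by Corollary \ref{elementary}.
Otherwise define $R>0$ by $\cosh^2(aR)=1+2c_1/\ve$, and let
\begin{align*}
	\Omega=U_R(C)\cap\{\inj\ge\rho\}.
\end{align*}
Let $u_1,\dots,u_n\in W_{\lambda_0-\ve}$ be orthonormal.
By Theorem \ref{hardy},
\begin{align*}
	-\ve\ge\la(A-\lambda_0)u_i,u_i\ra_2\ge-\frac\ve2-c_1\int_\Omega|u_i|^2.
\end{align*}
Summing over $i$ and using Lemma \ref{pointwise}, we obtain
\begin{align*}
	\frac{n\ve}{2c_1}\le\int_\Omega\sum_i|u_i|^2
	\le c_2(1+\lambda_0)^{m/2}\rk(E)\vol(U_R(C)).
\end{align*}
Together with \eqref{volume}, this is the estimate of Theorem \ref{maina}, with
\begin{align*}
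	C(m,a,\ve)=\frac{2c_1c_2\,\beta(R+2)}{\ve\,\beta(1)}.
\end{align*}
Since $N_A(\lambda_0-\ve)$ is finite for every $\ve>0$,
there is no essential spectrum below $\lambda_0$.
Theorem \ref{main} follows from the case of the Laplacian on functions and \eqref{cheng}.
\end{proof}

\section{On the role of the potential}
\label{secpot}

We drop the normalization of $V$ and discuss the factor involving $\lambda_0-\inf V$
in Theorem \ref{maina}.
We first bound it in the geometric cases, and then show that it cannot be omitted in general.

\subsection{Bundles with bounded curvature}

\begin{prop}\label{upper}
If the curvature of $E$ satisfies $|R^E(X,Y)\eta|\le\kappa$
for all unit vectors $X$, $Y$, and $\eta$, then
\begin{align*}
	\lambda_0\le\sup V+(m-1)^2/4+(m-1)\kappa^2/a^2.
\end{align*}
\end{prop}

\begin{proof}
Let $\sigma$ be a unit section over $H$ which is parallel along the geodesics from $o$.
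Let $\gamma\colon[0,r]\to H$ be such a geodesic, with unit speed,
and let $X$ be a unit vector perpendicular to $\gamma'(r)$.
The Jacobi field $J$ with $J(0)=0$ and $J(r)=X$ satisfies
$|J(t)|\le\sinh(at)/\sinh(ar)\le e^{a(t-r)}$.
Integrating $\nabla_{\gamma'}\nabla_J\sigma=R^E(\gamma',J)\sigma$ along $\gamma$,
we get $|\nabla_X\sigma|\le\kappa/a$.
Hence, for $f\in C^\infty_c(H)$,
\begin{align*}
	|\nabla(f\sigma)|^2=|df|^2+f^2|\nabla\sigma|^2\le|df|^2+(m-1)\kappa^2f^2/a^2.
\end{align*}
Test $A_H$ with the sections $f\sigma$, and use the bound \eqref{cheng} for functions.
\end{proof}

The curvature of a bundle associated to $\theta$
is the image under $\theta_*$ of the curvature tensor of $H$.
We may then take $\kappa=c(m)|\theta_*|$, and \eqref{assoc} follows.

\subsection{An example}
Let $(S,g_S)$ be a closed hyperbolic surface, and endow $M=\R\times S$
with the metric $dt^2+\cosh^2(t)g_S$.
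This is a geometrically finite hyperbolic three-manifold with convex core $\{0\}\times S$.
Let $\Delta\ge0$ be its Laplacian on functions, which corresponds to $\theta_*=0$.

\begin{prop}\label{example}
For every $n$, there is a bounded smooth function $V$ on $M$
such that $A=\Delta+V$ satisfies $N_A(\lambda_0-1/10)\ge n$.
\end{prop}

\begin{proof}
Set $p(t)=1/(4\cosh^2t)$.
Let $\psi=\psi(t)$ be smooth and positive, with $\psi=1$ for $|t|\ge1$,
and set $V=-\Delta\psi/\psi-p$.
For any smooth function $f$ with compact support on $M$ or on $H$,
integration by parts gives
\begin{align}\label{ground}
	\la A(\psi f),\psi f\ra_2=\int\psi^2(|df|^2-pf^2).
\end{align}
In $H$, each level set of $t$ is a hyperbolic plane, scaled by $\cosh t$.
The bottom of its spectrum is $p(t)$, and $\psi$ is constant on it.
So \eqref{ground} is non-negative on $H$, and $\lambda_0\ge0$ for every choice of $\psi$.

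Choose $f_1,\dots,f_n\in C^\infty_c((-1,1))$ with disjoint supports,
such that $f_j=1$ on some non-empty open interval $I_j$.
Choose non-zero $\chi_j\in C^\infty_c(I_j)$ with $\chi_j\ge0$,
and let $\psi=1+k\sum\chi_j$ with $k>0$.
We view all these as functions on $M$.
Then $\int\psi^2|df_j|^2$ does not depend on $k$,
while $\int\psi^2f_j^2\to\infty$ as $k\to\infty$.
On $[-1,1]$, we have $p\ge p(1)>1/10$.
By \eqref{ground}, each $\psi f_j$ has Rayleigh quotient less than $-1/10$ once $k$ is large.
Since their supports are disjoint,
\[
	N_A(\lambda_0-1/10)\ge N_A(-1/10)\ge n.\qedhere
\]
\end{proof}

\end{document}
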